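# A short proof of weak log-majorization for matrix power means of negative order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomamichel proved that the eigenvalues of a Lim–Pálfia power mean of order $-1\le r<0$ are weakly log-majorized by the scalar power means of the ordered eigenvalues of its arguments. We give a one-page proof. Beyond the spectral theorem and determinants, the only matrix fact it uses is the min–max principle. The same proof applies to probability measures and to solutions of the power mean equation of every negative order.

## 1. Introduction

Write $\lambda_1(H)\ge\lambda_2(H)\ge\cdots$ for the eigenvalues of a Hermitian matrix $H$. Let $A_1,\dots,A_m$ be positive definite $n\times n$ matrices, and let $w_1,\dots,w_m>0$ have sum $1$. For $0<t\le1$, Lim and Pálfia [7, Theorem 3.1 and Definition 3.2] define the power mean $P_t(\mathbf w;\mathbf A)$ as the unique positive definite solution $Y$ of

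$$
Y=\sum_{j=1}^m w_j\,(Y\#_tA_j),\qquad Y\#_tA:=Y^{1/2}\bigl(Y^{-1/2}AY^{-1/2}\bigr)^tY^{1/2}.
$$

For $-1\le r<0$, they set $P_r(\mathbf w;\mathbf A):=P_{-r}(\mathbf w;A_1^{-1},\dots,A_m^{-1})^{-1}$. In the equation above, replace $Y,A_j,t$ by $X^{-1},A_j^{-1},-r$, and multiply on the left and right by $X^{1/2}$. The definition then says that $X=P_r(\mathbf w;\mathbf A)$ is the positive definite solution of

$$
\sum_{j=1}^m w_j\bigl(X^{-1/2}A_jX^{-1/2}\bigr)^r=I. \tag{1}
$$

**Theorem 1** (Tomamichel [8, Theorem 1.2]). *Let $-1\le r<0$, and put $p_i:=\bigl(\sum_j w_j\lambda_i(A_j)^r\bigr)^{1/r}$. Then*

$$
\prod_{i=1}^k\lambda_i\bigl(P_r(\mathbf w;\mathbf A)\bigr)\le\prod_{i=1}^k p_i\qquad(1\le k\le n).
$$

Since $p_1\ge\dots\ge p_n$, this is exactly the weak log-majorization $\lambda(P_r(\mathbf w;\mathbf A))\prec_{w\log}(p_i)_{i=1}^n$.

**Previous results.** Hiai and Lim proved the corresponding inequality for sums when $0<r\le1$, and asked whether it holds for $-1<r<0$ [4, Proposition 7.5 and Problem 7.7]. Jeong and Kim [5] showed that power means of negative order are weakly log-majorized by the Log–Euclidean mean. Theorem 1 answers the Hiai–Lim question in a stronger form.

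To my knowledge, the proof in [8] is the only previous one. It first derives a determinant bound for supersolutions of the fixed-point equation from the multiplicative Lidskii theorem and Karamata's inequality. It then constructs a $k$-dimensional supersolution using shorted operators, their superadditivity [1], and Ando's inequality for geometric means under positive maps [2]. Finally it applies interlacing and dualizes.

**What is new.** We show that the second half of that argument can be removed, and that the first half needs no majorization theorem. In an eigenbasis of $X$, we simply add the first $k$ diagonal entries of (1). One lemma about two matrices, proved from scratch below, bounds each of the resulting sums.

The proof uses no shorted operators, no operator monotonicity or concavity, and no property of matrix means other than (1). In particular, it does not use the restriction $r\ge-1$ or the finiteness of the family. Section 3 records the resulting extensions, and Section 4 credits the ideas used.

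## 2. The proof

Let $H_{[k]}$ denote the top left $k\times k$ block of an $n\times n$ matrix $H$, and regard $\mathbb C^k$ as the span of the first $k$ coordinate vectors of $\mathbb C^n$. For Hermitian $H$, the min–max principle [3, Corollary III.1.2] states that

$$
\lambda_i(H)=\max_{\dim S=i}\ \min_{v\in S,\ \|v\|=1}v^*Hv .
$$

Every subspace of $\mathbb C^k$ is a subspace of $\mathbb C^n$. Hence, for a Hermitian $k\times k$ matrix $M$,

$$
M\le H_{[k]}\quad\Longrightarrow\quad\lambda_i(M)\le\lambda_i(H)\quad(1\le i\le k). \tag{2}
$$

**Lemma 2.** *Let $X=\operatorname{diag}(x_1,\dots,x_n)$ with $x_1\ge\dots\ge x_n>0$. Let $A$ be positive definite, and put $a_i:=\lambda_i(A)$ and $D:=X^{-1/2}AX^{-1/2}$. Then, for every $r<0$ and $1\le k\le n$,*

$$
\sum_{i=1}^k\Bigl(\frac{a_i}{x_i}\Bigr)^r\le\sum_{i=1}^k(D^r)_{ii}.
$$

*Proof.* Let $u_1,\dots,u_k\in\mathbb C^k$ be an orthonormal eigenbasis of $D_{[k]}$, with eigenvalues $d_1,\dots,d_k>0$. Fix $s>0$ and cut these eigenvalues off at $s$:

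$$
M:=Z\Bigl(\sum_{i=1}^k\min(d_i,s)\,u_iu_i^*\Bigr)Z,\qquad Z:=\operatorname{diag}(\sqrt{x_1},\dots,\sqrt{x_k}).
$$

Then $M\le ZD_{[k]}Z=A_{[k]}$ and $M\le sZ^2=(sX)_{[k]}$. By (2), $0<\lambda_i(M)\le\min(a_i,sx_i)$. Therefore

$$
\prod_{i=1}^k\min(d_i,s)=\frac{\det M}{x_1\cdots x_k}\le\prod_{i=1}^k\min\Bigl(\frac{a_i}{x_i},s\Bigr)\qquad\text{for all }s>0. \tag{3}
$$

For every $y>0$ we have

$$
y^r=r^2\int_0^\infty\log\Bigl(\frac{s}{\min(y,s)}\Bigr)\,s^{r-1}\,ds. \tag{4}
$$

Indeed, the integrand vanishes for $s\le y$, and the substitution $s=ye^v$ turns the right side into $y^rr^2\int_0^\infty ve^{rv}\,dv=y^r$. By (3) and (4),

$$
\sum_{i=1}^k d_i^r-\sum_{i=1}^k\Bigl(\frac{a_i}{x_i}\Bigr)^r
=r^2\int_0^\infty\log\Bigl(\prod_{i=1}^k\frac{\min(a_i/x_i,s)}{\min(d_i,s)}\Bigr)\,s^{r-1}\,ds\ \ge\ 0 .
$$

Finally, $y\mapsto y^r$ is convex. Expanding the unit vector $u_i$ in an eigenbasis of $D$ and applying the scalar Jensen inequality gives $d_i^r=(u_i^*Du_i)^r\le u_i^*D^ru_i$. The $u_i$ form an orthonormal basis of $\mathbb C^k$, so summing over $i$ gives $\sum_{i\le k}d_i^r\le\sum_{i\le k}(D^r)_{ii}$. ∎

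*Proof of Theorem 1.* Let $X=P_r(\mathbf w;\mathbf A)$. Conjugating $X$ and all the $A_j$ by one unitary preserves (1) and all eigenvalues. We may therefore assume that $X=\operatorname{diag}(x_1,\dots,x_n)$ with $x_i=\lambda_i(X)$. By Lemma 2 and (1),

$$
\sum_{i=1}^k\Bigl(\frac{p_i}{x_i}\Bigr)^r
=\sum_{j=1}^m w_j\sum_{i=1}^k\Bigl(\frac{\lambda_i(A_j)}{x_i}\Bigr)^r
\le\sum_{i=1}^k\Bigl(\sum_{j=1}^m w_j\bigl(X^{-1/2}A_jX^{-1/2}\bigr)^r\Bigr)_{ii}=k .
$$

The arithmetic–geometric mean inequality gives $\prod_{i\le k}(p_i/x_i)^r\le1$. Since $r<0$, this says that $\prod_{i\le k}x_i\le\prod_{i\le k}p_i$. ∎

## 3. Extensions

Nothing in this section is needed for Theorem 1. Let $\mu$ be a compactly supported Borel probability measure on the open cone of positive definite $n\times n$ matrices.

**Theorem 3.** *Let $r<0$ be arbitrary, and let $X$ be positive definite with*

$$
\int\bigl(X^{-1/2}AX^{-1/2}\bigr)^r\,d\mu(A)\le I. \tag{5}
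$$

*Put $p_i:=\bigl(\int\lambda_i(A)^r\,d\mu(A)\bigr)^{1/r}$. Then $\prod_{i\le k}\lambda_i(X)\le\prod_{i\le k}p_i$ for $1\le k\le n$.*

*Proof.* Diagonalize $X$ as before. Both sides of Lemma 2 are continuous in $A$, so we may integrate them against $\mu$. With (5), this gives $\sum_{i\le k}(p_i/x_i)^r\le k$. Conclude by the arithmetic–geometric mean inequality. ∎

**Power means of probability measures.** For $0<t\le1$, the equation $Y=\int Y\#_tA\,d\mu(A)$ has a unique positive definite solution $P_t(\mu)$ [4, Theorem 3.1 and Remark 3.2]. For $-1\le r<0$, one sets $P_r(\mu):=P_{-r}(\mu^{-1})^{-1}$, where $\mu^{-1}$ is the image of $\mu$ under inversion. As in (1), the matrix $X=P_r(\mu)$ satisfies (5) with equality. Thus Theorem 1 holds for these means. This extension was anticipated, but not proved, in [8, Remark 1.3].

**Two matrices and every negative order.** Let $A,B$ be positive definite, let $0\le\alpha\le1$, and let $r<0$. Put

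$$
C:=A^{-1/2}BA^{-1/2},\qquad F:=\bigl((1-\alpha)I+\alpha C^r\bigr)^{1/r},\qquad X=A\#_{r,\alpha}B:=A^{1/2}FA^{1/2}.
$$

The matrix $U:=X^{-1/2}A^{1/2}F^{1/2}$ is unitary, and $F$ commutes with $C$. Hence

$$
X^{-1/2}AX^{-1/2}=UF^{-1}U^*,\qquad X^{-1/2}BX^{-1/2}=UF^{-1}CU^*.
$$

For $\mu=(1-\alpha)\delta_A+\alpha\delta_B$, the left side of (5) is therefore $UF^{-r}\bigl((1-\alpha)I+\alpha C^r\bigr)U^*=I$. Theorem 3 gives

$$
\prod_{i=1}^k\lambda_i(A\#_{r,\alpha}B)\le\prod_{i=1}^k\bigl((1-\alpha)\lambda_i(A)^r+\alpha\lambda_i(B)^r\bigr)^{1/r}\qquad(r<0,\ 1\le k\le n).
$$

For $k<n$, the argument of [8] does not reach $r<-1$, because it needs $y\mapsto y^{-r}$ to be operator concave.

## 4. Comparison and credit

The proof in [8] passes through seven intermediate statements: Lemmas 3.1, 3.2 and 4.1–4.3, Proposition 3.3, and Theorem 5.1. The present proof has one lemma and invokes none of them.

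| Task | Proof in [8] | Present proof |
|---|---|---|
| Restrict to $k$ dimensions | Shorted operators, their superadditivity, Ando's inequality, supersolutions | The scalar inequality $(u^*Du)^r\le u^*D^ru$ |
| Pair the ordered eigenvalues | Multiplicative Lidskii theorem, Karamata's inequality and interlacing, all quoted | Min–max for the single matrix $M$, then the integral (4) |
| Conclude | Arithmetic–geometric mean inequality, then dualization | Arithmetic–geometric mean inequality |

Several ideas are borrowed.

- Working on an extreme spectral subspace of the mean, and finishing with the normalized equation and the arithmetic–geometric mean inequality, come from [8]. After inverting both matrices, the case $k=n$ of Lemma 2 is Lemma 3.2 of [8].
- Cutting off the spectrum, applying eigenvalue monotonicity and comparing determinants adapts the splitting technique of Li and Mathias [6]. Inequality (3) is a one-sided Lidskii-type inequality for a compression. Cutting off from above lets (2) handle the compression in the same step.
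- Formula (4) is an instance of the classical representation of a convex function as a mixture of hinge functions, here in the variable $\log y$.
- The last step of Lemma 2 is the usual proof of Peierls' inequality.

## References

1. W. N. Anderson, Jr. and G. E. Trapp, *Shorted operators. II*, SIAM J. Appl. Math. 28 (1975), 60–71.
2. T. Ando, *Concavity of certain maps on positive definite matrices and applications to Hadamard products*, Linear Algebra Appl. 26 (1979), 203–241.
3. R. Bhatia, *Matrix Analysis*, Graduate Texts in Mathematics 169, Springer, 1997.
4. F. Hiai and Y. Lim, *Operator means of probability measures*, arXiv:1901.03858. Numbering refers to the arXiv version.
5. M. Jeong and S. Kim, *Weak log-majorization and inequalities of power means*, arXiv:2307.15315.
6. C.-K. Li and R. Mathias, *The Lidskii–Mirsky–Wielandt theorem – additive and multiplicative versions*, Numer. Math. 81 (1999), 377–413.
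7. Y. Lim and M. Pálfia, *Matrix power means and the Karcher mean*, J. Funct. Anal. 262 (2012), 1498–1514.
8. M. Tomamichel, *Weak log-majorization for negative Lim–Pálfia power means*, arXiv:2608.08850 (2026).
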